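\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fI}{\mathfrak{I}_{m,k}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Moduli and Obstructions of Reducible Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the deformations of $V\oplus\pi^*M$ on a smooth Weierstrass Calabi-Yau threefold over an arbitrary base $B$. Here $V$ is an $SU(n)$ spectral cover bundle and $M$ is an $SU(m)$ bundle on $B$ obtained by smoothing $k$ small instantons. For general $M$ we compute both cross terms between $V$ and $\pi^*M$, prove that all deformations are unobstructed, and determine the local moduli space of poly-stable bundles. The sum deforms to a stable $SU(n+m)$ bundle exactly when $k<m\,h^0(B,D)$, for an explicit divisor $D$. For special $M$ the number of first-order deformations can be larger, and this happens precisely when there are obstructions. Such $M$ exist on $d\IP_9$, so the formula of He, Ovrut and Reinbacher for that base holds only generically.
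\end{abstract}

\section{Introduction}

A vacuum of heterotic M-theory \cite{HW,LOSW} consists of a Calabi-Yau threefold $X$, a gauge instanton on each boundary brane, and five-branes in the bulk. By the work of Donaldson, Uhlenbeck and Yau \cite{Don,UY}, the instantons correspond to poly-stable holomorphic vector bundles on $X$. First-order deformations of a bundle give massless scalars in four dimensions. The flat directions are those which extend to actual families of poly-stable bundles.

When $X$ has an elliptic fibration $\pi:X\to B$, stable $SU(n)$ bundles $V$ can be built from spectral covers \cite{FMW1,FMW2,Donagi}. They carry a discrete parameter $\lambda$, which controls the chirality. If $k$ five-branes wrapped on fibers dissolve into the boundary brane, $V$ is replaced by
\[
\hat V=V\oplus\pi^*M ,
\]
where $M$ is a stable $SU(m)$ bundle on $B$ with $c_2(M)=k$ \cite{BJPS,OPP}.

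The deformations of each summand are well understood; see \cite{BJPS,BDO}. The difficulty lies in the two cross terms between them. Bershadsky, Johansen, Pantev and Sadov \cite{BJPS} obtained the difference of these terms from an index. Andreas and Hern\'andez Ruip\'erez \cite{AHR} localized them on a curve and found the total count provided a vanishing argument applies. He, Ovrut and Reinbacher \cite{HOR} gave a closed formula for $h^1(X,\End\hat V)$ when $B=d\IP_9$, the spectral cover is ample and $\lambda\neq0$. Later work has treated stable extensions of spectral and pull-back bundles \cite{AC1}, gluing data on reducible covers \cite{DW}, and transitions on more general fibrations \cite{AGK}. It is also known that a sum of two stable bundles of equal slope deforms to a stable bundle if both cross terms are non-zero and the deformations are unobstructed \cite{Huy}; see \cite{AC2} for an application.

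To our knowledge, three questions about $\hat V$ have remained open. The first is the size of each cross term. The vanishing in \cite{HOR} is deduced from the negativity of a degree, but the bundle concerned has rank $m\ge2$, and such a bundle can have sections. The second is whether the first-order deformations are obstructed. The third is how many of them preserve poly-stability.

In this paper we answer all three questions for general $M$, over every base. We allow $\lambda=0$, and the spectral cover need not be ample. The smaller cross term has dimension
\[
r=\max\{0,\ m\,h^0(B,D)-k\}
\]
for an explicit divisor $D$. Thus each dissolved five-brane removes one vector-like pair of scalars, until none is left. There are no obstructions, and the moduli space is locally the product of a vector space with a cone of matrices of rank at most one. For the values of $\lambda$ treated in \cite{HOR} one has $r=0$. This proves the count of \cite{HOR} for general $M$, and shows that the dimension of the moduli space is strictly smaller than that count. We also show that the count fails for certain $M$ satisfying all the hypotheses of \cite{HOR}.

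The paper is organized as follows. Section 2 fixes the geometry and our assumptions. In Section 3 we smooth the small instantons and derive a local constraint on the maps that survive the smoothing. Section 4 contains the computation of the four terms and of the obstructions. The main step is to place the small instantons on the curve where the cross terms are localized. The result is stated in Section 5, with sample calculations. Appendix A treats the bundles of \cite{HOR} and constructs the exceptions. Appendix B gives a range of $k$ in which no exception can occur.

\section{Spectral and Pull-back Bundles on Elliptic Calabi-Yau Threefolds}

We work over $\IC$. Stability means slope stability, and $\equiv$ denotes numerical equivalence.

\subsection{The Threefold $X$ and Its Base}

Let $X$ be a smooth projective threefold with $K_X$ trivial and $H^1(\cO_X)=H^2(\cO_X)=0$. We assume that it is a Weierstrass fibration
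\[
y^2=x^3+g_2xz^4+g_3z^6
\]
over a smooth surface $B$, with zero section $\sigma=\{z=0\}$ and fiber class $F$. Write $c_1=-K_B$. The line bundle
\[
\Theta=\cO_X(\sigma+\pi^*c_1)
\]
is trivial on $\sigma$. The coordinates $x$ and $y$ are sections of $\Theta^2$ and $\Theta^3$ which vanish nowhere on $\sigma$. We also have $R^1\pi_*\cO_X=K_B$.

Only two properties of $B$ are needed:
\begin{equation}\label{base}
H^1(\cO_B)=H^2(\cO_B)=0,\qquad c_1\ \text{is nef}.
\end{equation}
The first holds because holomorphic forms on $B$ pull back to $X$. It implies that $H^0(K_B)=0$ and that ${\rm Pic}(B)$ is countable. For the second, suppose that $c_1\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Adjunction gives $(6c_1-\Gamma)\cdot\Gamma\le5c_1\cdot\Gamma+2<0$. Then $g_2$ vanishes on $\Gamma$ and $g_3$ vanishes there to second order, so $X$ is singular. Examples of bases are the del Pezzo surfaces, $\mathbb F_2$, $d\IP_9$ and Enriques surfaces. We fix an ample divisor $H$ on $B$.

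\subsection{The $SU(n)$ Bundle $V$}

Let $\Phi$ be the Fourier-Mukai transform defined by the Poincar\'e sheaf on $X\times_BX$, normalized to be trivial along both zero sections. It is an equivalence of the derived category of $X$ \cite{BM,AHR}, so it preserves Ext groups.

Let $n\geq2$. A spectral cover $\cC\in|n\sigma+\pi^*\eta|$ is the zero locus of
\[
s=a_0z^n+a_2xz^{n-2}+a_3yz^{n-3}+\cdots,\qquad a_j\in H^0(B,\eta-jc_1).
\]
It meets $\sigma\cong B$ in the matter curve
\[
C=\{a_n=0\}\in|\eta-nc_1| .
\]
As in \cite{FMW1,HOR}, the spectral line bundle is the restriction of $\cN=\cO_X(e\sigma+\pi^*\gamma)$, where
\begin{equation}\label{N}
e=n(\tfrac12+\lambda),\qquad \gamma\equiv(\tfrac12-\lambda)\eta+(\tfrac12+n\lambda)c_1 .
\end{equation}
We admit any rational $\lambda$ for which $e$ and $\gamma$ are integral. Put
\[
\cF_1=\cN|_{\cC},\qquad V=\Phi(\cF_1).
\]
Then $V$ has rank $n$ and $c_1(V)\equiv0$. On an Enriques base $\det V$ could be a non-trivial torsion bundle, which would affect nothing below.

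The transform $V$ is a vector bundle if $\cC$ contains no fiber. It is also a vector bundle whenever $|\lambda|<\frac12$. In that case $\cN$ has positive and $\cN(-\cC)$ has negative fiber degree, so $V$ is an extension of the vector bundle $\Phi(\cN(-\cC))[1]$ by the vector bundle $\Phi(\cN)$.

The cross terms will involve the two divisors
\[
D_-=\gamma-(e+1)c_1,\qquad D_+=C-\gamma+ec_1 ,
\]
which satisfy
\begin{equation}\label{Dpm}
D_++D_-=K_B+C,\qquad D_\pm\equiv\tfrac12(C-c_1)\pm\lambda\eta .
\end{equation}
We set $(D,D')=(D_-,D_+)$ if $\lambda\ge0$, and $(D,D')=(D_+,D_-)$ if $\lambda<0$. In both cases
\begin{equation}\label{D}
D\equiv(\tfrac12-|\lambda|)\eta-\tfrac{n+1}2c_1 .
\end{equation}
Our assumptions on the spectral data are the following.
\begin{itemize}
\item[(A1)] $\cC$ is reduced and irreducible, and $V$ is a vector bundle.
\item[(A2)] $C$ is reduced and $\eta^2>0$.
\item[(A3)] If $0<|\lambda|<\frac12$, then $H^0(B,D)=0$ or $H^1(B,D)=0$.
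\end{itemize}
In \cite{HOR} the class $\eta$ is ample, $C$ is taken to be smooth and $2\lambda\in\IZ$, so all three hold there. Condition (A3) is also automatic on $\IP^2$.

We record two consequences. First,
\begin{equation}\label{nef}
\eta\ \text{ and }\ C+c_1\ \text{ are nef and big}.
\end{equation}
Indeed, if $\eta\cdot\Gamma<0$ for an irreducible curve $\Gamma$, then every $a_j$ vanishes on $\Gamma$, contradicting (A1). So $\eta$ is nef, and it is big by (A2). The inequality $(C+c_1)\cdot\Gamma\ge0$ is clear if $\Gamma\not\subset C$. If $c_1\cdot\Gamma=0$, it is the inequality $\eta\cdot\Gamma\geq 0$. In the remaining case, reducedness of $C$ and adjunction give
\[
(C+c_1)\cdot\Gamma\ge\Gamma^2+c_1\cdot\Gamma\ge2c_1\cdot\Gamma-2\ge0 .
\]
Finally, $n(C+c_1)=\eta+(n-1)C$ is big.

Second, for every $\lambda$,
\begin{equation}\label{van}
H^0(B,D)\ne0\quad\Longrightarrow\quad H^1(B,D)=H^2(B,D)=0 .
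\end{equation}
For $H^2$ this follows from $h^0(K_B-D)\le h^0(K_B)=0$. Now consider $H^1$. If $\lambda=0$, then $D-K_B\equiv\frac12(C+c_1)$ is nef and big, and Kawamata-Viehweg vanishing applies. If $|\lambda|\ge\frac12$, then $-D$ is nef by \eqref{D}, so $D$ has a section only if it is trivial. The remaining values are covered by (A3).

\subsection{The Reducible Bundle $\hat V$}

Let $M$ be an $H$-stable bundle on $B$ of rank $m\ge2$, with trivial determinant and $c_2(M)=k$. Put $\cF_2=\sigma_*M$. Then $\Phi(\cF_2)=\pi^*M$, and hence
\[
\hat V=V\oplus\pi^*M=\Phi(\cF_1\oplus\cF_2).
\]
For $b\gg0$ the class $J=2\sigma+\pi^*(c_1+bH)$ is ample, and
\[
J^2=4b\,\sigma\cdot\pi^*H+(c_1+bH)^2F .
\]
Both summands are $J$-stable for large $b$. We recall why; compare \cite{FMW2,AC1}. A non-zero proper saturated subsheaf $S$ of either summand is a sub-bundle outside codimension two. It can therefore be restricted to $\sigma$ and to the generic fiber. If $S\subset\pi^*M$, this gives $c_1(S)\cdot F\le0$ and $c_1(S)\cdot\sigma\cdot\pi^*H<0$. If $S\subset V$, then $c_1(S)\cdot F\le-1$ because $\cC$ is reduced and irreducible, while $c_1(S)\cdot\sigma\cdot\pi^*H$ is bounded above in terms of $V|_\sigma$. In both cases $c_1(S)\cdot J^2<0$ once $b$ exceeds a bound independent of $M$. We fix such a $J$. The two summands are not isomorphic, since they differ on a general fiber. Thus $\hat V$ is poly-stable and $\Aut\hat V=\IC^*\times\IC^*$.

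All our computations use the resolutions
\begin{equation}\label{res}
0\to\cN(-\cC)\xrightarrow{\,s\,}\cN\to\cF_1\to0,\qquad
0\to A(-\sigma)\xrightarrow{\,z\,}A\to\cF_2\to0,
\end{equation}
where $A=\pi^*M\otimes\Theta^{e-n}$. The power of $\Theta$ is chosen so that
\begin{equation}\label{offdiag}
\begin{aligned}
\sHom(A(-\sigma),\cN)&=\pi^*\big(M^*(D_-)\big)\otimes\Theta^{n+1},\\
\sHom(\cN(-\cC),A)&=\pi^*\big(M(D_+)\big).
\end{aligned}
\end{equation}

\section{Small Instantons and Their Smoothings}

With a trivial bundle on the hidden brane, the five-brane class left after the transition is \cite{OPP}
\begin{equation}\label{W}
\begin{aligned}
W&=\sigma\cdot\pi^*(12c_1-\eta)+(a_F-k)F,\\
a_F&=c_2(B)+\big(11+\tfrac{n^3-n}{24}\big)c_1^2-\tfrac n2(\lambda^2-\tfrac14)\,\eta\cdot C .
\end{aligned}
\end{equation}
On $d\IP_9$ with $\eta$ ample, $W\cdot\pi^*c_1=-\eta\cdot c_1<0$, so $W$ is not effective. This is a physical reason to allow other bases. We now describe the bundles $M$ that the transition produces.

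\subsection{The Family of Smoothed Instantons}

Choose distinct points $p_1,\dots,p_k\in B$ and non-zero linear forms $\alpha_1,\dots,\alpha_k$ on $\IC^m$. The associated small instanton is the torsion free sheaf
\[
M_0=\ker\Big(\cO_B^m\xrightarrow{(\alpha_i)}\bigoplus_{i=1}^k\cO_{p_i}\Big).
\]
Its obstruction space $\Ext^2(M_0,M_0)$ is dual to $\Hom(M_0,M_0\otimes K_B)\subset H^0(K_B)^{m^2}=0$. The moduli stack of sheaves is therefore smooth at $M_0$. The data $(p_i,\alpha_i)$ form an irreducible variety, so all the sheaves $M_0$ lie on a single irreducible component of the stack.

Let $\fI$ be the open subset of this component consisting of $H$-stable vector bundles with $H^2(B,\End M)=0$. A \emph{general} $M$ means one in a dense open subset of $\fI$. On a rational base the condition on $H^2$ follows from stability, because $K_B\cdot H<0$.

When the moduli space of stable bundles is irreducible, $\fI$ is all of it. This is so on $\IP^2$ \cite{DLP}. It is also so when $B$ has a ruling with fiber $R$ and $H\cdot(K_B+R)<0$ \cite[Theorem 1]{Walter}. That covers every polarization on the Hirzebruch surfaces and on $d\IP_1,\dots,d\IP_6$. In Appendix A we show that, on $d\IP_9$, the family $\fI$ contains all the bundles used in \cite{OPP,HOR}.

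\subsection{A Constraint at Each Instanton}

Smoothings of such sheaves were studied by Artamkin \cite{Art1}. We need to know which homomorphisms survive a smoothing. Choose non-zero vectors $\beta_i\in\ker\alpha_i\subset\IC^m$. Note that constant vectors in $\ker\alpha_i$ are sections of $M_0$ near $p_i$.

\begin{lemma}
There is a flat family $M_t$ over a smooth irreducible affine curve $T$, with fiber $M_0$ at a point $0\in T$, which has the following properties.
\begin{itemize}
\item[(i)] $M_t$ is a vector bundle for $t\ne0$.
\item[(ii)] Let $L$ be a line bundle on a closed subscheme $Y\subset B$, and let $q\ge1$. Suppose that $\dim\Hom(\Lambda^qM_t,L)\ge l$ for infinitely many $t$. Then there is an $l$-dimensional space of homomorphisms $\omega:\Lambda^qM_0\to L$ such that
\begin{equation}\label{constraint}
\omega(\beta_i\wedge\zeta)\big|_{p_i}=0\qquad\text{for all }p_i\in Y\text{ and all }\zeta\in\Lambda^{q-1}\ker\alpha_i .
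\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Near $p_i$ the sheaf $M_0$ is the direct sum of the ideal of $p_i$ and $\ker\alpha_i\otimes\cO$. In local coordinates $\xi_1,\xi_2$ it is the cokernel of
\[
\rho_0=(\xi_2,-\xi_1,0):\ \cO\longrightarrow(\IC^2\oplus\ker\alpha_i)\otimes\cO .
\]
Hence $\sExt^1(M_0,M_0)_{p_i}=\IC^2\oplus\ker\alpha_i$. The sheaf $\sHom(M_0,M_0)$ has finite colength in $\cO_B^{m^2}$, so its $H^2$ vanishes. By the local-to-global sequence, some class in $\Ext^1(M_0,M_0)$ restricts to $\beta_i$ at every $p_i$. Since the stack is smooth at $M_0$, this class is tangent to a family $\widetilde M$ over a smooth affine curve $T$. We may assume that $0\in T$ is cut out by a function $t$.

By flatness, $\widetilde M$ is near $(p_i,0)$ the cokernel of a lift $\rho$ of $\rho_0$. Our choice of tangent vector means that
\begin{equation}\label{rho}
\rho|_{\{p_i\}\times T}=t\beta_i+O(t^2).
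\end{equation}
So $(p_i,0)$ is an isolated zero of $\rho$. This gives (i) after shrinking $T$.

For (ii), consider $\mathcal H=\Hom(\Lambda^q\widetilde M,L\boxtimes\cO_T)$. This is a finitely generated torsion free module over the coordinate ring of $T$. Its rank is at least $l$, by generic base change. By left exactness, $\mathcal H/t\mathcal H$ embeds in $\Hom(\Lambda^qM_0,L)$. Each $\tilde\omega\in\mathcal H$ satisfies $\tilde\omega(\rho\wedge\zeta)=0$ near $(p_i,0)$. Restrict this identity to $\{p_i\}\times T$, insert \eqref{rho}, divide by $t$ and set $t=0$. The result is \eqref{constraint}.
\end{proof}

\subsection{Stability of the Smoothed Bundle}

From now on $2\le m\le k$. Then $\fI$ is non-empty. For rational surfaces this is due to Artamkin \cite{Art2}. The Lemma gives a short proof for all our bases.

Let $\epsilon_1,\dots,\epsilon_m$ be a basis of $\IC^m$, with indices read modulo $m$. For $i\le m$ take $\beta_i=\epsilon_i$ and $\alpha_i=\epsilon_{i+1}^*$. Suppose that no $M_t$ with $t\neq0$ is stable. The determinant of a destabilizing quotient gives a non-zero map $\Lambda^qM_t\to L$, where $0<q<m$ and $L\cdot H\le0$. There are countably many pairs $(q,L)$, so one of them occurs for infinitely many $t$.

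The Lemma, with $Y=B$, now provides a non-zero $\omega:\Lambda^qM_0\to L$. It extends across the points $p_i$ to a section of $\Lambda^q(\IC^m)^*\otimes L$. Hence $L$ is trivial and $\omega$ is a constant $q$-form. Condition \eqref{constraint} reads $\alpha_i\wedge\iota_{\beta_i}\omega=0$. In other words, $\omega$ is annihilated by the matrices $\beta_i\otimes\alpha_i$. These generate the Lie algebra $\mathfrak{sl}_m$, which has no invariant $q$-form for $0<q<m$. This is a contradiction.

Stability and the vanishing of $\Ext^2$ are thus non-empty open conditions on our irreducible component, and $\fI\neq\emptyset$.

\section{Computing the Deformations of the Reducible Bundle}

Fix $V$ and let $M\in\fI$. In the notation of \cite{HOR},
\[
H^1(X,\End\hat V)=I\oplus II\oplus III\oplus IV,
\]
where
\begin{align*}
I&=H^1(X,\End V)=\Ext^1(\cF_1,\cF_1),& II&=H^1(X,V\otimes\pi^*M^*)=\Ext^1(\cF_2,\cF_1),\\
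IV&=H^1(X,\pi^*\End M)=\Ext^1(\cF_2,\cF_2),& III&=H^1(X,\pi^*M\otimes V^*)=\Ext^1(\cF_1,\cF_2).
\end{align*}
Terms I and IV are essentially known \cite{BJPS,BDO,HOR}. We check them under our assumptions and note that they are unobstructed.

\subsection{Term I: Deformations of $V$}

Applying $\sHom(-,\cF_1)$ to the first resolution in \eqref{res} gives the complex $\cO_\cC\to\cO_\cC(\cC)$ with zero differential. Hence
\[
I=H^1(\cO_\cC)\oplus H^0(\cO_\cC(\cC)).
\]
The direct image of $\cO_X(\cC)$ is the sum of the line bundles $\cO_B(\eta-jc_1)$ for $j=0,2,3,\dots,n$, and the higher direct image vanishes. By \eqref{base} and \eqref{nef}, each class
\[
\eta-jc_1-K_B=(C+c_1)+(n-j)c_1
\]
is nef and big. So $\cO_X(\cC)$ has no higher cohomology. It follows that $H^1(\cO_\cC)=H^2(\cO_X(-\cC))=0$, and that $I=H^0(\cO_X(\cC))/\IC s$. Every first-order deformation of $V$ thus comes from varying $s$, and $V$ is unobstructed. Summing the Riemann-Roch formula over $j$ gives
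\begin{equation}\label{termI}
\dim I=n-1+\frac n2\eta^2-\frac{n^2-2}2\,\eta\cdot c_1+\frac{n^3-n}6c_1^2 .
\end{equation}

\subsection{Term IV: Deformations of $\pi^*M$}

The Leray sequence is
\[
0\to H^1(B,\End M)\to IV\to H^0(B,\End M\otimes K_B).
\]
The last group is dual to $H^2(B,\End M)=0$. So every first-order deformation of $\pi^*M$ comes from $M$, which is unobstructed. Since $M$ is simple and $\chi(\End M)=m^2-2km$,
\begin{equation}\label{termIV}
\dim IV=2km-m^2+1 .
\end{equation}

\subsection{Terms II and III: The Mixed Deformations}

\subsubsection{Reduction to the Matter Curve}

Multiplication by $z$ is injective on $\cF_1$, and multiplication by $s$ is injective on $\cF_2$. Therefore both $\sHom$ sheaves between $\cF_1$ and $\cF_2$ vanish, and the two $\sExt^1$ sheaves are the restrictions to $C$ of the bundles \eqref{offdiag}. We obtain the localization found in \cite{AHR,HOR}, in the form
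\begin{equation}\label{cross}
II=H^0(C,M^*(D_-)),\qquad III=H^0(C,M(D_+)).
\end{equation}
By \eqref{Dpm}, the dualizing sheaf of $C$ is $\cO_C(D_++D_-)$. Serre duality and Riemann-Roch give
\begin{equation}\label{index}
II^*=H^1(C,M(D_+)),\qquad \dim III-\dim II=m\lambda\,\eta\cdot C .
\end{equation}
Define
\begin{equation}\label{defs}
\begin{gathered}
\nu=m|\lambda|\,\eta\cdot C,\qquad r=\max\{0,\ m\,h^0(B,D)-k\},\\
\delta(M)=\min\{\dim II,\dim III\}.
\end{gathered}
\end{equation}
The larger cross term has dimension $\delta(M)+\nu$. Formulas \eqref{cross} and \eqref{index} do not use stability. So $\delta$ is defined, and upper semi-continuous, on all rank $m$ bundles with trivial determinant. We will show that its general value on $\fI$ is $r$.

\subsubsection{The Upper Bound}

We start from the cross terms of the trivial bundle,
\[
P_-=H^0(C,D_-)\otimes(\IC^m)^*,\qquad P_+=H^0(C,D_+)\otimes\IC^m .
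\]
The class $D'-K_B\equiv\frac12(C+c_1)+|\lambda|\eta$ is nef and big. Hence $D-C=K_B-D'$ has neither $H^0$ nor $H^1$, and $H^0(C,D)=H^0(B,D)$. Thus
\[
\min\{\dim P_-,\dim P_+\}=m\,h^0(B,D).
\]
If this number is non-zero, then $H^1(B,D'-C)=H^1(B,D)^*=0$ by \eqref{van}. In that case all elements of both $P_-$ and $P_+$ extend to $B$.

Let $j=\min\{k,\ m\,h^0(B,D)\}$. We claim that data $(p_i,\alpha_i,\beta_i)$ for $i\le j$ can be chosen, with the $p_i$ distinct smooth points of $C$, so that each of the two sets of functionals
\begin{equation}\label{functionals}
\phi\mapsto\phi(p_i)(\beta_i)\ \text{ on }P_-,\qquad\quad
\psi\mapsto\alpha_i(\psi(p_i))\ \text{ on }P_+
\end{equation}
is linearly independent.

Suppose that fewer than $j$ triples have been chosen. Then there are non-zero $\phi\in P_-$ and $\psi\in P_+$ killed by all the functionals so far. Extend a non-zero component of each to $B$. Their product is a non-zero section of $K_B+C$. It cannot vanish on $C$, because $H^0(K_B)=0$. Since $C$ is reduced, there is a new smooth point $p\in C$ with $\phi(p)\ne0$ and $\psi(p)\ne0$. As $m\ge2$, we can choose $\beta$ not proportional to $\psi(p)$ with $\phi(p)(\beta)\neq0$. We then choose $\alpha$ with $\alpha(\beta)=0$ and $\alpha(\psi(p))\ne0$. The triple $(p,\alpha,\beta)$ adds an independent functional to both sets, which proves the claim.

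Place the remaining $k-j$ instantons off $C$, and consider a homomorphism $\phi:M_0\to\cO_C(D_-)$. It is determined by a meromorphic section of $\cO_C(D_-)\otimes(\IC^m)^*$. This section is regular except for simple poles at $p_1,\dots,p_j$, with polar coefficients $\mu_i\alpha_i$ for some numbers $\mu_i$. Pairing it with $\psi\in P_+$ gives a meromorphic section of the dualizing sheaf of $C$. In suitable local trivializations, the residue theorem says that
\[
\sum_{i=1}^j\mu_i\,\alpha_i(\psi(p_i))=0\qquad\text{for all }\psi\in P_+ .
\]
Independence of the second set in \eqref{functionals} forces all $\mu_i=0$. Therefore
\[
\Hom(M_0,\cO_C(D_-))=P_- .
\]

Now apply the Lemma with $Y=C$, $L=\cO_C(D_-)$ and $q=1$. The constraints \eqref{constraint} are exactly the first set in \eqref{functionals}, so they cut out a subspace of codimension $j$ in $P_-$. For all but finitely many $t$, the bundle $M_t$ therefore has
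\[
\dim II\le\dim P_--j .
\]
The difference in \eqref{index} is the same for $M_t$ as for the trivial bundle, so also $\dim III\le\dim P_+-j$. Hence $\delta(M_t)\le m\,h^0(B,D)-j=r$. By semi-continuity on the irreducible component containing $M_t$,
\begin{equation}\label{upper}
\delta(M)\le r\qquad\text{for general }M\in\fI .
\end{equation}

\subsubsection{The Lower Bound}

Now let $M$ be any member of $\fI$, and suppose that $r>0$. Put $U=M$ if $\lambda\ge0$ and $U=M^*$ if $\lambda<0$. The smaller and the larger cross term are, respectively, the spaces of sections of the right-hand terms in
\begin{gather*}
0\to U^*(K_B-D')\to U^*(D)\to U^*(D)|_C\to0,\\
0\to U(K_B-D)\to U(D')\to U(D')|_C\to0 .
\end{gather*}
Since $D$ is effective, $(K_B-D)\cdot H\le0$. Also $(K_B-D')\cdot H<0$. The bundle $U$ is stable of degree zero and rank at least two, so neither left-hand term has a section. By Serre duality, $H^2(B,U^*(D))=0$. Riemann-Roch and \eqref{van} give
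\[
\chi(B,U^*(D))=m\,\chi(\cO_B(D))-k=r .
\]
It follows that
\begin{equation}\label{lower}
\delta(M)\ \ge\ h^0(B,U^*(D))\ =\ r+h^1(B,U^*(D))\ \ge\ r .
\end{equation}
The inequality $\delta(M)\geq r$ is trivial when $r=0$. Together with \eqref{upper}, this shows that $\delta(M)\ge r$ always, with equality for general $M$.

Equality has a further consequence. If $\delta(M)=r>0$, then \eqref{lower} shows that restriction of sections in the first sequence is bijective and that $H^1(B,U^*(D))=0$. The dual group $H^1(B,U(K_B-D))$ then vanishes, so restriction in the second sequence is bijective too. Thus
\begin{equation}\label{lift}
\delta(M)=r>0\quad\Longrightarrow\quad II=H^0(B,M^*(D_-)),\quad III=H^0(B,M(D_+)).
\end{equation}

\subsection{The Obstructions}

The small deformations of $\hat V$ are parametrized by the zeros of the Kuranishi map $\kappa$. This is a holomorphic map from a neighborhood of $0\in H^1(X,\End\hat V)$ to $H^2(X,\End\hat V)$. The bundle is unobstructed if $\kappa=0$. On a Calabi-Yau threefold the two groups are dual, so this cannot follow from the vanishing of $H^2$.

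We use three facts, proved by Buchdahl and Schumacher \cite[Theorems 1 and 3, Corollary 4.8]{BS} for any poly-stable bundle on a compact K\"ahler manifold.
\begin{itemize}
\item[(K1)] The map $\kappa$ is equivariant under $\Aut\hat V$.
\item[(K2)] Near $\hat V$, the space of isomorphism classes of bundles is homeomorphic to $\kappa^{-1}(0)/\Aut\hat V$.
\item[(K3)] A small class in $\kappa^{-1}(0)$ gives a (poly-)stable bundle if and only if it is (poly-)stable, in the sense of geometric invariant theory, for the linear action of $\Aut\hat V$ modulo scalars.
\end{itemize}
Modulo scalars the group is $\IC^*$. It acts on $I$, $II$, $III$, $IV$ with weights $0$, $1$, $-1$, $0$.

\subsubsection{The Case $\delta(M)=r=0$}

Suppose that $III=0$; the case $II=0$ is symmetric. Then $H^1$ has only the weights $0$ and $1$, and its dual $H^2$ has only the weights $0$ and $-1$. By (K1), a Taylor term of $\kappa$ of degree $q$ in $II$ takes values in weight $q$. So $\kappa$ does not depend on $II$. On $I\oplus IV$ it is the sum of the Kuranishi maps of $V$ and $\pi^*M$, which vanish by Sections 4.1 and 4.2. Hence $\kappa=0$.

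\subsubsection{The Case $\delta(M)=r>0$}

Here both weights occur and symmetry no longer excludes obstructions. We integrate all deformations at once by adding off-diagonal entries to the resolutions \eqref{res}. This way of describing the gluing of two branes is familiar from \cite{DW,CS}. What makes it exhaustive here is \eqref{lift}.

Let $T_1\subset H^0(\cO_X(\cC))$ be an affine hyperplane through $s$, transverse to $\IC s$. Let $T_2$ be a smooth variety parametrizing deformations $M'$ of $M$, with tangent space $IV$ at $M$. After shrinking $T_2$ we have $\delta(M')=r$ throughout. By \eqref{lift}, the spaces $H^0(B,M'^*(D_-))$ and $H^0(B,M'(D_+))$ have constant dimension, so they form vector bundles over $T_2$. The quadruples
\[
(s',M',u,v),\qquad s'\in T_1,\quad u\in H^0(B,M'^*(D_-)),\quad v\in H^0(B,M'(D_+)),
\]
therefore form a smooth variety $Z$.

Choose a monomial $w$ in $x$ and $y$ that is a section of $\Theta^{n+1}$. It vanishes nowhere on $\sigma$. Put $A'=\pi^*M'\otimes\Theta^{e-n}$. By \eqref{offdiag} there is a family of homomorphisms
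\begin{equation}\label{matrix}
\Psi=\begin{pmatrix}s'&w\,\pi^*u\\ \pi^*v&z\end{pmatrix}:\
\cN(-\cC)\oplus A'(-\sigma)\longrightarrow\cN\oplus A',
\end{equation}
with
\begin{equation}\label{det}
\det\Psi=z^{m-1}\big(s'z-w\,\pi^*\langle u,v\rangle\big).
\end{equation}
Near the point $o=(s,M,0,0)$ each of these maps is injective. Their cokernels thus form a flat family, with fiber $\cF_1\oplus\cF_2$ at $o$.

We compute its Kodaira-Spencer map at $o$ in each of the four directions. Along $T_1$ and $T_2$ it gives the isomorphisms onto $I$ and $IV$ found above. If only $u$ varies, $\Psi$ is triangular and its cokernel is an extension of $\cF_2$ by $\cF_1$. The class of this extension in $H^0(\sExt^1(\cF_2,\cF_1))$ is the restriction to $C$ of the entry $w\,\pi^*u$. Up to a non-zero constant this is $u|_C$. In the same way, varying $v$ gives $v|_C\in III$. By \eqref{lift}, the Kodaira-Spencer map is bijective.

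Now apply $\Phi$ to the family. The transform at $o$ is the vector bundle $\hat V$, so near $o$ we obtain a family of vector bundles. Its Kodaira-Spencer map is again bijective, since $\Phi$ is an equivalence. The classifying map from $Z$ to $\kappa^{-1}(0)\subset H^1(X,\End\hat V)$ therefore covers a neighborhood of $0$ in $H^1$. Hence $\kappa=0$.

\subsubsection{The Case $\delta(M)>r$}

Suppose that $\kappa=0$. Then the stack of bundles on $X$ is smooth near $\hat V$, and its dimension $h^1(\End)-h^0(\End)$ is constant on a neighborhood of $\hat V$. Since $\fI$ is irreducible, that neighborhood contains $V\oplus\pi^*M'$ for general $M'$. This bundle has the same $h^0(\End)=2$, but its $h^1(\End)$ is smaller by $2(\delta(M)-r)$. This is a contradiction, so $\hat V$ is obstructed.

\section{Final Result: The Moduli Space of $\hat V=V\oplus\pi^*M$}

It remains to impose poly-stability. Suppose that $\kappa=0$, and let $u\in II$ and $v\in III$ be the mixed components of a small class. Its $\IC^*$ orbit is closed exactly when $u=v=0$, or when $u$ and $v$ are both non-zero. Only in the second case is the class stable. This is the usual D-term condition; compare \cite{AGLO}. Closed orbits are classified by the component in $I\oplus IV$ together with the matrix $u\otimes v$, which can be any matrix of rank at most one. Combining (K2) and (K3) with Section 4, we have proved the following.

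\begin{theorem}
Let $\pi:X\to B$ be a smooth Weierstrass Calabi-Yau threefold, and let $V$ be a spectral cover bundle satisfying (A1)--(A3). Let $2\le m\le k$ and $M\in\fI$. With $D$ the divisor of Section 2.2, put
\begin{align*}
d&=n+2km-m^2+\frac n2\eta^2-\frac{n^2-2}2\,\eta\cdot c_1+\frac{n^3-n}6c_1^2,\\
\nu&=m|\lambda|\,\eta\cdot(\eta-nc_1),\qquad\quad r=\max\{0,\ m\,h^0(B,D)-k\}.
\end{align*}
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{main}
h^1(X,\End\hat V)\ge d+\nu+2r,
\end{equation}
with equality for general $M$. When equality holds, $(\dim II,\dim III)$ is $(r,r+\nu)$ for $\lambda\ge0$ and $(r+\nu,r)$ for $\lambda<0$.
\item[(b)] The bundle $\hat V$ is unobstructed if and only if equality holds in \eqref{main}.
\item[(c)] In that case the moduli space $\mathcal M$ of $J$-poly-stable bundles is homeomorphic, near $\hat V$, to a neighborhood of the origin in
\[
\IC^d\times\{\,r\times(r+\nu)\text{ matrices of rank}\le1\,\}.
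\]
The stable bundles correspond to the matrices of rank one. In particular,
\begin{equation}\label{dim}
\dim_{\hat V}\mathcal M=
\begin{cases}
d&\text{if }k\ge m\,h^0(B,D),\\
d+\nu+2r-1&\text{if }k<m\,h^0(B,D),
\end{cases}
\end{equation}
and $\hat V$ has stable small deformations exactly in the second case.
\end{itemize}
\end{theorem}

For $|\lambda|\ge\frac12$ we saw that $D$ has a section only if it is trivial. Since $k\geq m$, this gives $r=0$. On $d\IP_9$, the number $d+\nu$ is the sum of the four terms computed in Section 4 of \cite{HOR}. (The expansion in a homology basis printed there has slips in its linear terms.) For general $M$, the $\nu$ mixed scalars are massless and unobstructed, but none of them is a flat direction.

For $\lambda=0$, the case excluded in \cite{HOR}, the divisor $D$ has no higher cohomology. Riemann-Roch then gives, for general $M$,
\begin{equation}
\dim II=\dim III=\max\Big\{0,\ m+\frac m8\big((\eta-nc_1)^2-c_1^2\big)-k\Big\}.
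\end{equation}
Both terms vanish for large $k$, contrary to a remark in \cite{HOR}.

When $r>0$, the family \eqref{matrix} contains all small deformations of $\hat V$. By \eqref{det}, each of their spectral covers contains $(m-1)\sigma$. The stable bundles in (c) therefore lie on a generically smooth component of the moduli space of $SU(n+m)$ bundles whose general member has a reducible spectral cover.

Here are three sample calculations. The class $\ell$ is that of a line, and $f=c_1$ is the elliptic fiber of $d\IP_9$. In each case the systems $|\eta-jc_1|$ with $0\le j\le n$ are base point free, so a general spectral cover satisfies our assumptions by Bertini's theorem.
\[
\begin{array}{|c|c|c|c|c||c|c|c|}
\hline
B&n&\lambda&\eta&m&d&\nu&r\\
\hline
d\IP_9&3&1/2&\ell+7f&2&53+4k&34&0\\
\IP^2&2&0&11\ell&3&90+6k&0&\max\{0,9-k\}\\
\IP^2&3&1/6&21\ell&2&476+4k&84&\max\{0,6-k\}\\
\hline
\end{array}
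\]
The first line uses the sample class of \cite{HOR}. For general $M$ there are $87+4k$ first-order deformations, and the moduli space has dimension $53+4k$.

In the other two lines $D=\ell$. In the second, the $SU(2)\times SU(3)$ bundle deforms to stable $SU(5)$ bundles for $3\le k\le8$, and the moduli space then has dimension $107+4k$. In the third, stable $SU(5)$ bundles with $\nu/m=42$ net generations appear for $2\le k\le5$, with $571+2k$ moduli. The five-brane classes \eqref{W} are $25\,\sigma\cdot\pi^*\ell+(118-k)F$ and $15\,\sigma\cdot\pi^*\ell+(195-k)F$, and both are effective in these ranges.

We have not determined the shape of $\mathcal M$ at the obstructed points. The Theorem also concerns the classical moduli space for fixed $X$, without non-perturbative superpotentials.

\section*{Appendix A: Spectral Bundles on $d\IP_9$ and Their Jumping Loci}

Let $B=d\IP_9$, with irreducible elliptic fibers $f$ and zero section $\sigma_B$. The bundles of \cite{OPP,HOR} are the Fourier-Mukai transforms $M=\Phi_B(\cN_B)$ of line bundles $\cN_B$ on reduced irreducible curves $\cC_B\in|m\sigma_B+kf|$. The degree of $\cN_B$ is fixed by $c_1(M)=0$. These bundles form an irreducible family, and they are stable for $H=\sigma_B+b'f$ with $b'\gg0$. For $k\ge m\geq 2$ the linear system is base point free and big. Its general member is smooth and irreducible, of genus
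\[
g=km+1-\tfrac12m(m+1).
\]

Let $L$ be a line bundle on a curve $\Gamma\subset B$ containing no fiber. Then $\Phi_B(L)$ is a vector bundle of rank $\Gamma\cdot f$, and
\begin{equation}\label{recip}
H^i(\Gamma,M\otimes L)=H^i(\cC_B,\cN_B\otimes\Phi_B(L)).
\end{equation}
Indeed, the Poincar\'e sheaf is symmetric in the two factors. By the projection formula, both sides compute the cohomology on $B\times B$ of its derived tensor product with $L\boxtimes\cN_B$.

We first show that these bundles belong to $\fI$. Let $\Gamma$ be a section and $L=\cO_\Gamma(-1)$. The left side of \eqref{recip} has Euler characteristic zero, so the right side involves a line bundle of degree $g-1$. For smooth $\cC_B$ and general $\cN_B$ it has no cohomology. Hence $M|_\Gamma$ is trivial.

Apply this to the sections $E_2$ and $\ell-E_1-E_2$, where the $E_i$ are the exceptional curves of $B\to\IP^2$. Their union is a fiber $R$ of the ruling $|\ell-E_1|$. So $M|_R$ is trivial and $H^1(R,\End M)=0$. Since $H^2(B,\End M)=0$, we conclude that
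\[
\Ext^2(M,M(-R))=0 .
\]
The small instanton $M_0$ satisfies the same condition, because $H^0(K_B+R)=0$. Walter \cite[Proposition 2]{Walter} proved that the torsion free sheaves with this property, of fixed rank at least two and fixed Chern classes, form a smooth irreducible open substack. The general spectral bundle thus lies on the component of $M_0$. By irreducibility of the spectral family, all of them do, and so they belong to $\fI$.

We now construct the exceptions. Jumps of the matter spectrum with the moduli of $V$ were found in \cite{DHOR}. Here $V$ stays fixed and only $\cN_B$ varies. Assume, as in \cite{HOR}, that $\eta$ is ample, $C$ is smooth and irreducible, and $|\lambda|\ge\frac12$. Then $r=0$ and $\nu\ge1$. Take any smooth irreducible $\cC_B$, and let $G$ be the restriction of $\Phi_B(\cO_C(D_+))$ to it. By \eqref{cross}, \eqref{index} and \eqref{recip},
\[
III=H^0(\cC_B,\cN_B\otimes G),\qquad II^*=H^1(\cC_B,\cN_B\otimes G).
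\]

We use the following existence theorem, due to Ghione for general bundles and to Lazarsfeld for all bundles; see \cite[Theorem 2.1(1)]{HHN}. Let $G$ be a vector bundle on a smooth curve of genus $g\ge2$. Fix a degree for line bundles $N$, and put $\chi=\chi(N\otimes G)$. If $l\geq 1$ and $l(l-\chi)\le g$, then some $N$ of that degree has $h^0(N\otimes G)\ge l$.

Let $j\geq1$. For $\lambda<0$ we have $\chi=-\nu$ and take $l=j$. For $\lambda>0$ we have $\chi=\nu$ and take $l=j+\nu$. In both cases
\[
j(j+\nu)\le g\quad\Longrightarrow\quad h^1(X,\End\hat V)\ge d+\nu+2j\ \text{ for some }\cN_B .
\]
For $j=1$ the condition becomes
\begin{equation}
k\ \ge\ |\lambda|\,\eta\cdot C+\tfrac12(m+1).
\end{equation}
In this range, every smooth irreducible spectral curve carries a line bundle for which the count of \cite{HOR} is too small. By part (b) of the Theorem, the corresponding $\hat V$ is obstructed. In the first sample calculation this happens for every $k\ge19$.

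\section*{Appendix B: A Range of $k$ without Jumping}

Return to an arbitrary base, and assume that $C$ is irreducible. We show that $\delta(M)=0$ for every $H$-stable $M$ if
\begin{equation}\label{range}
k<k_0=|\lambda|\,\eta\cdot C+\frac12c_1\cdot C-\frac{(C\cdot H)^2}{2H^2}.
\end{equation}
The method is the standard one behind Bogomolov's restriction theorem \cite[Section 7.3]{HL}.

Let $U$ be $M$ or $M^*$, as in Section 4.3.3. If $\delta(M)>0$, there is a non-zero map $U\to\cO_C(D)$. Its cokernel has finite length, so its kernel $S$ satisfies
\[
c_1(S)=-C,\qquad \ch_2(S)\ge-k-D\cdot C+\tfrac12C^2 .
\]
Let $S_i$ be the Harder-Narasimhan factors of $S$. Since $S\subset U$, the numbers $c_1(S_i)\cdot H$ are non-positive, and their sum is $-C\cdot H$. The Bogomolov inequality and the Hodge index theorem give
\[
\ch_2(S)\le\sum_i\frac{c_1(S_i)^2}{2\,{\rm rk}\,S_i}\le\sum_i\frac{(c_1(S_i)\cdot H)^2}{2H^2}\le\frac{(C\cdot H)^2}{2H^2}.
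\]
Comparing the two bounds and using $D\equiv\frac12(C-c_1)-|\lambda|\eta$, we find $k\ge k_0$. This proves the claim.

In the range \eqref{range}, then, $r=0$ and equality holds in \eqref{main} for every $M\in\fI$. For example, take $B=\IP^2$, $n=3$, $\lambda=\frac12$ and $\eta=a\ell$. Then $k_0=6(a-9)$ and $a_F=111$. For $28\le a\le36$, the formulas of Section 5 therefore hold for every stable $M$, however many of the $111$ vertical five-branes are absorbed.

\end{document}
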